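\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SPD}{\mathcal{P}}
\newcommand{\gm}{\mathfrak{g}^{\mathfrak{m}}}
\newcommand{\cg}{\check{\mathfrak{g}}}
\newcommand{\cm}{\check{\mathfrak{m}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
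\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Eisenstein cohomology and the moduli of mixed Tate motives]{The moduli of mixed Tate motives computes Eisenstein cohomology of the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the part of the compactly-supported cohomology of $\GL_n(\ZZ)$ whose Hecke eigenvalues are those of a sum of Tate motives is the coherent cohomology of a twisted dualizing complex on the derived moduli stack of mixed Tate motives over $\ZZ$. This holds in every rank and degree and for every algebraic coefficient system. The same is true for $\mathcal{A}_g$ once the spin bundle is inserted. These are instances of the formula predicted by the categorical Langlands programme, at its most reducible points. At a point for $\GL_4$ built from a modular form, we show that the formula is equivalent to the rank zero case of the Bloch--Kato conjecture.
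\end{abstract}
\maketitle

\section{Introduction}

A mixed Tate motive over $\ZZ$ is a finite-dimensional graded representation of the motivic Lie algebra $\gm$, which is free on generators $\sigma_3,\sigma_5,\ldots$. Let $\SPD_n$ be the cone of positive definite quadratic forms in $n$ variables. Brown, Panzer and Portner \cite{BPP}, building on \cite{BCGP}, found $\gm$ inside the degree $2n$ compactly-supported cohomology of the spaces $\SPD_n/\GL_n(\ZZ)$, and likewise for the moduli spaces $\mathcal{A}_g$ of principally polarized abelian varieties. Their theorems raise a broader question. Do mixed Tate motives govern this cohomology in all degrees and for all coefficients, and if so, by what rule?

The Langlands programme proposes a rule. In analogy with function fields \cite{AGKRRV}, Zhu \cite{Zhu} and Emerton, Gee and Hellmann \cite{EGH} conjecture that the cohomology of a locally symmetric space $Y$ is coherent cohomology on a derived stack of global Galois representations. Consider level one, coefficients in the algebraic representation $V_\lambda$ of highest weight $\lambda$, and the generalized Hecke eigenspace of a semisimple $p$-adic representation $\varrho$. The prediction has the shape
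\begin{equation}\label{eq:formula}
H^k_c(Y;V_\lambda)_\varrho\ \cong\ H^{k-q}\big(\X_\varrho,\ \omega\otimes\cL\big).
\end{equation}
Here $\X_\varrho$ is the derived stack of representations with semisimplification $\varrho$ which are crystalline at $p$ and unramified at the other primes, $\omega$ is its dualizing complex, and $q$ is the lowest tempered degree. The bundle $\cL$ comes from the places $p$ and $\infty$.

We prove \eqref{eq:formula} when $\varrho$ is a sum of powers of the cyclotomic character. The underlying classical stack of $\X_\varrho$ is then the moduli of mixed Tate motives over $\ZZ$ with given graded pieces. The stack and the bundle $\cL$ are defined explicitly in \S\ref{sec:stack}.

\begin{thm}\label{thm:GL}
Let $\lambda_1\geq\cdots\geq\lambda_n$ be integers and $\varrho=\bigoplus_i\QQ_p(\lambda_i+n-i)$. For every $k$,
\[
H^k_c\big(\SPD_n/\GL_n(\ZZ);V_\lambda\big)_\varrho\ \cong\ H^{k-\lfloor n^2/4\rfloor}\big(\X_\varrho,\ \omega\otimes\cL\big).
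\]
\end{thm}

For a Shimura variety one expects the minuscule representation of the dual group to appear as a factor of $\cL$. For $\mathcal{A}_g$ this is the spin representation.

\begin{thm}\label{thm:Sp}
Let $\lambda_1\geq\cdots\geq\lambda_g\geq0$ be integers, let $s_i=\lambda_i+g+1-i$, and let $\varrho=\QQ_p\oplus\bigoplus_i\big(\QQ_p(s_i)\oplus\QQ_p(-s_i)\big)$, with values in $\SO_{2g+1}$. For every $k$,
\[
H^k_c\big(\mathcal{A}_g;V_\lambda\big)_\varrho\ \cong\ H^{k-g(g+1)/2}\big(\X_\varrho,\ \omega\otimes\cL\big).
\]
\end{thm}

The same formula, with the same $\cL$, is sensitive to deeper arithmetic once a cusp form is present. Let $f$ be a cuspidal eigenform of level one and weight $w$, and let $V_f$ be its $p$-adic representation, twisted so that $V_f\cong V_f^\vee(1)$.

\begin{thm}\label{thm:central}
Let $\varrho=\QQ_p(1)\oplus V_f\oplus\QQ_p$ and $\lambda=(\frac w2-3,-1,-1,1-\frac w2)$.
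\begin{enumerate}[(i)]
\item The space $H^\bullet_c(\SPD_4/\GL_4(\ZZ);V_\lambda)_\varrho$ vanishes if $L(f,w/2)\neq0$. Otherwise it consists of one line in each of the degrees $5$ and $6$.
\item The space $H^{\bullet-4}(\X_\varrho,\omega\otimes\cL)$ vanishes if the Selmer group $H^1_{\mathrm f}(\QQ,V_f)$ is zero. Otherwise it consists of one line in each of the degrees $5$ and $6$.
\end{enumerate}
Thus \eqref{eq:formula} is equivalent, for this $\varrho$, to the assertion that $L(f,w/2)=0$ if and only if $H^1_{\mathrm f}(\QQ,V_f)\neq0$.
\end{thm}

In particular \eqref{eq:formula} holds here when $L(f,w/2)\neq 0$, by Kato \cite{Kato}, and when $w\equiv2\pmod 4$ and $p$ is ordinary, by Skinner and Urban \cite{SU}.

The earlier evidence for \eqref{eq:formula} that we know of concerns irreducible representations \cite{GV} or small rank \cite{JNW}. Venkatesh \cite{Ve} related the cohomology of the trivial representation to algebraic $K$-theory, and the influence of central $L$-values on Eisenstein classes is a theme of Harder \cite{Harder}. On the automorphic side we rely on the work of Franke \cite{Fr98,Fr08}, whose topological model is the essential input. The new contribution is the calculation of the right-hand side of \eqref{eq:formula} and its identification with that model.

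Our results are less than the conjectures of \cite{Zhu,EGH}. We work in characteristic zero and at the stated points only. The isomorphisms are isomorphisms of graded vector spaces, and we do not compare Galois or derived Hecke actions. Finally, the conjectures involve a sheaf at $p$ which has not been constructed in general, so definition~\ref{def:L} is our specification of its contribution.

\subsection{Overview}
Take $\GL_n$ with trivial coefficients. A point of $\X_\varrho$ is a mixed Tate motive with graded pieces $\QQ(0),\ldots,\QQ(n-1)$. The dualizing complex involves three kinds of variables: coordinates $a$ on the extension groups; obstruction classes $\beta$, which by Poitou--Tate duality are copies of the generators $\sigma_m$; and one class $e_j\in H^3_{\mathrm f}(\QQ,\QQ_p(1))$ for each pair of adjacent pieces. The $e_j$ are the entries of a nilpotent matrix, as in the theory of singular support \cite{AG}.

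Where this matrix is regular, almost all of the variables $a$ and $\beta$ cancel in pairs. What remains is an exterior algebra on classes of degrees $5,9,13,\ldots$, matching the Borel forms. Where some of the $e_j$ vanish, one finds the Borel forms of a Levi subgroup instead.

Since $\ZZ^\times$ is finite, adjacent pieces have no extensions between them. The determinant occurring in $\omega$ therefore omits the simple roots, and as a result the sections of $\omega\otimes\cL$ behave like functions which vanish on every divisor $e_j=0$. This corresponds to the condition of compact support.

\subsection{Summary}
The proofs of theorems~\ref{thm:GL} and \ref{thm:Sp} set up the following dictionary.
\begin{center}\small
\begin{tabular}{ll}
\toprule
Locally symmetric space & Moduli of motives\\
\midrule
boundary stratum of type $I$ & the locus $e_j=0$ for $j\in I$\\
Borel form $\omega^{2m-1}$ & obstruction classes attached to $\sigma_m$\\
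Pfaffian form & the monomial $e_1e_3e_5\cdots$\\
Chern monomials on $\mathcal{A}_g$ & weights of the spin representation\\
\bottomrule
\end{tabular}
\end{center}
In particular, the form $\omega^{2n-1}$ used in \cite{BPP} corresponds to $\sigma_n$ itself (corollary~\ref{cor:BPP}).

We construct the stack in \S\ref{sec:stack} and compute its coherent cohomology in \S\ref{sec:coherent}, where the key technical result is theorem~\ref{thm:technical}. The automorphic side is treated in \S\ref{sec:eis}. The two are compared in \S\ref{sec:compare}, and theorem~\ref{thm:central} is proved in \S\ref{sec:central}. An appendix lists the first cases.

\subsection{Further directions and open questions}

\subsubsection{Other cuspidal supports}
For a general $\varrho$, the Bloch--Kato conjecture describes the tangent complex of $\X_\varrho$ by orders of vanishing of Rankin--Selberg $L$-functions. We expect \eqref{eq:formula} to hold throughout. A proof along our lines would need an analogue of Franke's model for Speh representations.

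\subsubsection{The Galois action}
The spin bundle carries the universal Galois representation. Under theorem~\ref{thm:Sp}, this should describe the extensions of Tate motives inside $H^\bullet_c(\mathcal{A}_g)$, with the weight zero classes of \cite{BCGP,BPP} coming from a single line of the spin representation.

\section{The derived moduli of mixed Tate motives}\label{sec:stack}

We fix an isomorphism $\overline{\QQ}_p\cong\CC$ and extend scalars without comment.

\subsection{Selmer groups of Tate twists}
Write $H^i_{\mathrm f}(V)$, for $0\leq i\leq3$, for the cohomology of the Bloch--Kato Selmer complex of $V$ over $\QQ$. Poitou--Tate duality gives perfect pairings \cite{FPR}
\[
H^i_{\mathrm f}(V)\otimes H^{3-i}_{\mathrm f}(V^\vee(1))\To H^3_{\mathrm f}(\QQ_p(1))=\QQ_p .
\]
For $m\geq1$ one has $H^1_{\mathrm f}(\QQ_p(m))=K_{2m-1}(\ZZ)\otimes\QQ_p$ and $H^2_{\mathrm f}(\QQ_p(m))=0$; for $m\geq 2$ this is Soul\'e's theorem \cite{Soule}. For odd $m\geq3$ the first group is the line dual to the class of $\sigma_m$ in the abelianisation of $\gm$, and otherwise it is zero. Consequently the only non-zero groups are
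\begin{equation}\label{eq:selmer}
\begin{aligned}
H^0_{\mathrm f}(\QQ_p)&=\QQ_p, & H^1_{\mathrm f}(\QQ_p(m))&=\QQ_p\,\sigma_m^\vee,\\
H^3_{\mathrm f}(\QQ_p(1))&=\QQ_p, & H^2_{\mathrm f}(\QQ_p(1-m))&=\QQ_p\,\sigma_m,
\end{aligned}
\qquad m=3,5,7,\ldots
\end{equation}
The only products in positive degrees are the duality pairings. The next lemma shows that nothing is lost in passing from cochains to cohomology.

\begin{lem}\label{lem:formal}
Every weight-graded commutative differential graded algebra with cohomology algebra \eqref{eq:selmer} is formal.
\end{lem}
\begin{proof}
By homotopy transfer, such an algebra is described by a differential on the completed free Lie algebra on generators $x_m,y_m,z$ of degrees $0,1,2$ and weights $m,1-m,1$. Its quadratic part is dual to the product. The element $dy_m$ has negative weight and involves only the $x$'s, so it vanishes. The element $dz$ is linear in the $y$'s, so it can be written $\sum_m[x_m,y_m']$, where $y'_m$ equals $y_m$ plus brackets. Taking the $y'_m$ as new generators makes the differential quadratic.
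\end{proof}

\subsection{The stack and its dualizing complex}
Let $\varrho$ be a representation as in the introduction, and let $H$ be its automorphism group, which is a torus. Its derived deformations are governed by the Selmer complex of $\ad\varrho$; compare \cite{GV}. In view of lemma~\ref{lem:formal} we work with the graded Lie algebra $\fl=H^\bullet_{\mathrm f}(\ad\varrho)$.

\begin{defn}
Let $R=\Sym\big((\fl^{\geq1}[1])^\vee\big)$ with the Chevalley--Eilenberg differential. The stack $\X_\varrho$ is the quotient $[\Spec R/H]$.
\end{defn}

In all our cases $[\fl^1,\fl^1]=0$. Hence $R$ is the symmetric algebra, over $R_0=\Sym(\fl^{1\vee})$, of a complex $R_0\otimes\fl^{3\vee}\to R_0\otimes\fl^{2\vee}$ in degrees $-2,-1$. Its dualizing complex is $\Hom_{R_0}(R,R_0)\otimes\det\fl^{1\vee}[\dim\fl^1]$. In characteristic zero we may identify $\Hom_{R_0}(R,R_0)$ with the differential graded algebra
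\[
\cC=\Sym(\fl^{1\vee})\otimes{\textstyle\bigwedge}(\fl^2)\otimes\Sym(\fl^3),
\]
whose generators have degrees $0,1,2$ respectively, and whose differential is the map $\fl^2\to\fl^{1\vee}\otimes\fl^3$ adjoint to the bracket. A representation $\cL$ of $H$ defines a vector bundle on $\X_\varrho$, and
\begin{equation}\label{eq:sections}
R\Gamma(\X_\varrho,\omega\otimes\cL)=\big(\cC\otimes\det\fl^{1\vee}\otimes\cL\big)^H\,[\dim\fl^1-\dim H].
\end{equation}

\subsection{The Tate case}\label{sec:tate}
We treat $G=\GL_n$ and $G=\Sp_{2n}$ together, writing $n$ for $g$. The dual group is $\GL_n$ or $\SO_{2n+1}$, with Lie algebra $\cg$. Its diagonal torus $\check T$ has characters $\chi_1,\ldots,\chi_n$. The simple roots are $\alpha_j=\chi_j-\chi_{j+1}$ for $j<n$, together with $\alpha_n=\chi_n$ in the symplectic case. Put
\[
s_i=\lambda_i+n-i\quad(G=\GL_n),\qquad s_i=\lambda_i+n+1-i\quad(G=\Sp_{2n}).
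\]
Then $s$ is a regular dominant cocharacter of $\check T$, the representation $\varrho$ is its composite with the cyclotomic character, and $H=\check T$. Let $\cg=\bigoplus\cg_m$ be the grading defined by $s$. The roots of degree one are simple, and we set
\[
\Sigma=\{j:\langle\alpha_j,s\rangle=1\},\qquad \tau=\sum_{j\in\Sigma}\alpha_j .
\]
Choose root vectors $e_j\in\cg_1$ and $F_j\in\cg_{-1}$, for $j\in\Sigma$, which are dual under the trace form. By \eqref{eq:selmer},
\[
\fl^{1\vee}=\bigoplus_m\cg_{-m}\otimes\sigma_m,\qquad
\fl^2=\bigoplus_m\cg_{1-m}\otimes\sigma_m,\qquad \fl^3=\cg_1,
\]
where $m$ runs over odd integers $\geq3$. Thus $\fl^1$ is the space of graded homomorphisms from $\gm$ to $\cg$, and $[\fl^1/\check T]$ is a moduli stack of mixed Tate motives. Write $a(x)$ and $\beta(x)$ for $x\otimes\sigma_m$ in $\fl^{1\vee}$ and $\fl^2$ respectively. Up to an overall sign, the differential of $\cC$ is
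\begin{equation}\label{eq:d}
d\beta(x)=\sum_{j\in\Sigma}a\big([x,F_j]\big)\,e_j .
\end{equation}

\subsection{The coefficient bundle}
Put $\epsilon_i=(-1)^{s_i}$. Complex conjugation acts through $s(-1)$. We call $s$ \emph{odd} if the trace of $s(-1)$ in the standard representation is $0$ or $1$ when $G=\GL_n$, and is $\pm1$ when $G=\Sp_{2n}$. Call a root odd if its degree is odd. When $s$ is odd, the eigenspaces of $s(-1)$ have dimensions differing by at most one. The number of odd positive roots is then
\[
q=\lfloor n^2/4\rfloor\quad(G=\GL_n),\qquad q=n(n+1)/2\quad(G=\Sp_{2n}).
\]

\begin{defn}\label{def:L}
Let $\rho$ be half the sum of the positive roots of $\cg$. If $s$ is not odd, set $\cL=0$. Otherwise $\cL$ is the sum of the characters $\rho-\mu$ of $\check T$, where
\begin{enumerate}[(i)]
\item $\mu=0$ if $G=\GL_n$ and $n$ is odd;
\item $\mu=\frac12\sum_i\epsilon_i\chi_i$ if $G=\GL_n$ and $n$ is even;
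\item $\mu$ runs over the spin weights $\sum_{i\in A}\chi_i-\frac12\sum_i\chi_i$, for $A\subseteq\{1,\ldots,n\}$, if $G=\Sp_{2n}$.
\end{enumerate}
\end{defn}

The first factor comes from $p$. The canonical bundle of the variety of Hodge filtrations has weight $-2\rho$, so the twist of $\omega$ by $\rho$ is the $!$-pullback of its square root, which is the self-dual choice. The second factor comes from the real place. In case (ii) it is a square root of the ratio of the determinants of the two eigenspaces of complex conjugation.

\section{Coherent cohomology}\label{sec:coherent}

\subsection{Koszul algebras of Levi subalgebras}
For $I\subseteq\Sigma$, let $\cm_I\subseteq\cg$ be the Levi subalgebra with simple roots $\alpha_j$, $j\in\Sigma\setminus I$. On $\cm_I$ the grading by $s$ is the grading by height, and $F_I=\sum_{j\in\Sigma\setminus I}F_j$ is a principal nilpotent element.

Let $\cB_I$ be the free graded-commutative algebra on those generators $a(x)$ and $\beta(x)$ for which $x\in\cm_I$, with differential $d\beta(x)=a([x,F_I])$. We give it a new grading: a generator attached to $\sigma_m$ has degree $2m$ if it is of type $a$, and degree $2m-1$ if it is of type $\beta$.

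For $I\subseteq I'$, killing the root spaces outside $\cm_{I'}$ is a homomorphism between the negative nilpotent subalgebras, and sends $F_I$ to $F_{I'}$. It therefore induces a map of differential graded algebras $\cB_I\to\cB_{I'}$.

\begin{lem}\label{lem:kostant}
For each factor $\mathfrak{gl}_l$ of $\cm_I$, with $F$ the component of $F_I$ in that factor, consider the elements $\beta(F^{m-1})$ for odd $m$ with $3\leq m\leq l$. Let $\Lambda_I\subseteq\cB_I$ be the exterior algebra they generate. Then $\Lambda_I\to\cB_I$ is a quasi-isomorphism. The map $\cB_I\to\cB_{I'}$ sends $\beta(F^{m-1})$ to the sum of the corresponding elements for the factors into which $\mathfrak{gl}_l$ is cut.
\end{lem}
\begin{proof}
The algebra $\cB_I$ is the symmetric algebra of the sum, over odd $m\geq3$, of the complexes $\ad F_I\colon(\cm_I)_{1-m}\to(\cm_I)_{-m}$. These maps are surjective by the representation theory of $\mathfrak{sl}_2$. By Kostant \cite{Ko}, the dimension of the kernel is the multiplicity of $m-1$ as an exponent of $\cm_I$. The exponents of $\mathfrak{so}_{2h+1}$ are odd, so this factor does not contribute. In $\mathfrak{gl}_l$ the kernel is spanned by $F^{m-1}$, which is non-zero exactly when $m\leq l$. The last assertion holds because the diagonal blocks of a power of a triangular matrix are the powers of its diagonal blocks.
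\end{proof}

For $Z\subseteq\Sigma$, define
\[
\cF(Z)=\bigoplus_{I\subseteq Z}\Lambda_I\,[-|I|],
\]
with differential the alternating sum of the maps $\Lambda_I\to\Lambda_{I\cup\{j\}}$.

\subsection{Weight spaces of the dualizing complex}

\begin{thm}\label{thm:technical}
Let $\kappa=\sum\kappa_j\alpha_j$ with integers $\kappa_j\geq0$, and put $|\kappa|=\sum\kappa_j$. The subcomplex of $\cC$ of weight $\kappa-\tau$ is zero if $\kappa_j>0$ for some $j\notin\Sigma$. Otherwise it is quasi-isomorphic to
\[
\cF(Z)\,\big[2|\Sigma|-2|\kappa|\big],\qquad Z=\{j\in\Sigma:\kappa_j=0\}.
\]
\end{thm}
\begin{proof}
Choose bases of root vectors. A monomial of $\cC$ has the form $u\prod e_j^{N_j}$, where $u$ is a monomial in the $a$'s and $\beta$'s. The weight of $u$ is $-\sum p_j\alpha_j$ with $p_j\geq0$. The total weight is $\kappa-\tau$ if and only if
\[
p_j+\kappa_j=0\quad(j\notin\Sigma),\qquad N_j=p_j+\kappa_j-1\quad(j\in\Sigma).
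\]
This proves the first assertion.

In the remaining case the first condition says that $u\in\cB_\emptyset$. The second determines the $N_j$, which are non-negative exactly when $p_j\geq1$ for all $j\in Z$. By \eqref{eq:d}, setting every $e_j$ equal to $1$ therefore identifies our complex with
\[
\ker\Big(\cB_\emptyset\To\bigoplus_{j\in Z}\cB_{\{j\}}\Big).
\]
If $u$ has $b$ factors of type $\beta$, its degree in $\cB_\emptyset$ is $b+2\sum p_j$. The degree of $u\prod e_j^{N_j}$ in $\cC$ is $b+2\sum N_j$, which exceeds this by $2|\kappa|-2|\Sigma|$.

The kernel is resolved by $\bigoplus_{I\subseteq Z}\cB_I[-|I|]$. Indeed, a monomial $u$ occurs in $\cB_I$ precisely when $I\subseteq\{j\in Z:p_j=0\}$, and the alternating complex on the subsets of a set is exact unless the set is empty. Now apply lemma~\ref{lem:kostant}.
\end{proof}

\subsection{The weight of the twist}
Let $M\subseteq G$ be the standard Levi subgroup dual to $\cm_\emptyset$. It is a product of general linear groups, which we call \emph{blocks}, and a factor $\Sp_{2h}$, with $h=0$ if $G=\GL_n$. The weight $\lambda$ is constant on each block and zero on the last $h$ coordinates. The centre of $M$ has dimension $z=n-|\Sigma|$.

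Call a block \emph{twisted} if $\lambda$ is odd on it, and let $t$ be the sum of the sizes of the twisted blocks. Call $j\in\Sigma$ \emph{forbidden} if $\alpha_j$ cuts a twisted block into two pieces of odd size. For $A\subseteq\{n-h+1,\ldots,n\}$ put
\[
\|A\|=\sum_{i\in A}(n+1-i),\qquad Z_A=\{j\in\Sigma\text{ not forbidden}:j<i\text{ for all }i\in A\}.
\]

\begin{cor}\label{cor:spectral}
If some twisted block has odd size, then $R\Gamma(\X_\varrho,\omega\otimes\cL)=0$. Otherwise
\begin{equation}\label{eq:answer}
R\Gamma(\X_\varrho,\omega\otimes\cL)[-q]\ \simeq\bigoplus_{A\subseteq\{n-h+1,\ldots,n\}}\cF(Z_A)\,\big[-z-t-2\|A\|\big].
\end{equation}
\end{cor}
\begin{proof}
Put $y_n=-\frac12$ for $\GL_n$ and $y_n=\frac12$ for $\Sp_{2n}$, and let $y_j=y_n+\sum_{i>j}\epsilon_i$. Then $s$ is odd if and only if $|y_0|=\frac12$.

Suppose first that $s$ is odd. The weights of $\fl^1$ are the odd positive roots other than the $\alpha_j$, $j\in\Sigma$, so $\dim\fl^1=q-|\Sigma|$. The summand $\rho-\mu$ of $\cL$ contributes to \eqref{eq:sections} the part of $\cC$ of weight $\kappa-\tau$, where
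\[
\kappa=\mu-\rho+\sum_{\gamma>0\text{ odd}}\gamma=\mu-\tfrac12\sum_{\gamma>0}(-1)^{\langle\gamma,s\rangle}\gamma .
\]
We claim that $\kappa=\sum\kappa_j\alpha_j$ with
\begin{equation}\label{eq:kappa}
\kappa_j=\tfrac12\big(y_j^2-\tfrac14\big)+\big|A\cap\{1,\ldots,j\}\big|,
\end{equation}
where $A=\emptyset$ for $\GL_n$. These are non-negative integers.

For $\GL_n$, put $u_j=y_j+\frac12$. Then $u_0\in\{0,1\}$ and $\mu=\frac12(1-u_0)\sum\epsilon_i\chi_i$. The coordinates of $\kappa$ sum to zero, and $\kappa_j$ is minus the sum of the last $n-j$ of them. This is
\[
-\tfrac12(1-u_0)u_j-\tfrac12(u_0-u_j)u_j=\tfrac12u_j(u_j-1),
\]
as claimed. For $\Sp_{2n}$, the coefficient of $\chi_i$ in $\kappa-\mu$ is $-\epsilon_iy_i=\frac12(1+y_i^2-y_{i-1}^2)$. Here $\kappa_j$ is the sum of the first $j$ coordinates of $\kappa$, and \eqref{eq:kappa} follows from $y_0^2=\frac14$.

Next we compute the $y_j$ from right to left, for arbitrary $s$. For both groups,
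\[
\epsilon_j=-2y_n(-1)^{n-j}(-1)^{\lambda_j}.
\]
If $|y_j|=\frac12$, then $y_j=(-1)^{n-j}y_n$ by parity, so $\epsilon_j=-2y_j(-1)^{\lambda_j}$. Thus $y_{j-1}=-y_j$ when $\lambda_j$ is even. When $\lambda_j$ is odd, $y_{j-1}=3y_j$, and $y_{j-2}=y_j$ if the block continues.

If some twisted block has odd size, take the rightmost one, with first coordinate $j+1$. Then $|y_j|=\frac32$. Either $s$ is not odd and $\cL=0$, or $j\geq1$, $j\notin\Sigma$ and $\kappa_j>0$. In the latter case theorem~\ref{thm:technical} gives the vanishing.

Otherwise $s$ is odd, and the first term of \eqref{eq:kappa} is $1$ for forbidden $j$ and $0$ for all other $j$. If $A$ contains an element $\leq n-h$, then $\kappa_{n-h}>0$ and $n-h\notin\Sigma$, so $A$ does not contribute. For the remaining $A$ we have $Z=Z_A$ and $2|\kappa|=t+2\|A\|$. By \eqref{eq:sections} and theorem~\ref{thm:technical}, the total shift is
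\[
(2|\Sigma|-2|\kappa|)+(q-|\Sigma|-n)-q=-z-2|\kappa| .\qedhere
\]
\end{proof}

\section{Eisenstein cohomology}\label{sec:eis}

\subsection{Background on automorphic forms}
In this subsection $G$ is any product of general linear and symplectic groups, $K\subset G(\RR)$ is the standard maximal compact subgroup, and $Y_G=G(\ZZ)\backslash G(\RR)/K$. For a $(\mathfrak g,K)$-module $\cE$ and an algebraic representation $V$, put
\[
\sH^k_G(\cE;V)=H^{\dim Y_G-k}\big(\mathfrak g,K;\cE\otimes V^\vee\otimes\mathrm{or}\big)^\vee,
\]
where $\mathrm{or}$ is the orientation character.

Let $\pi$ be a unitary cuspidal representation of level one of a standard Levi subgroup, and let $\nu$ be a strictly dominant real exponent. Write $\cE_G=\cE_G(\pi,\nu)$ for the module of level one automorphic forms with this cuspidal support, allowing polynomials in the logarithm of the centre. Write $\cI$ for the space of distributions supported at $\nu$ with values in the unramified $K$-finite vectors of the family of representations induced from $\pi$. Any family of operators holomorphic at $\nu$ can be applied to $\cI$. Let $T(v)$ denote the standard intertwining operator of a Weyl element $v$. We use the following facts.

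\begin{enumerate}[I.]
\item\label{I} The summand of $H^\bullet_c(Y_G;V)$ belonging to $(\pi,\nu)$ is $\sH^\bullet_G(\cE_G;V)$. This is Franke's theorem \cite{Fr98}, the decomposition of \cite{FS}, and Poincar\'e duality.

\item\label{II} Let $\Delta\neq0$ be a product of affine linear forms such that every $\Delta T(v)$ is holomorphic at $\nu$. Then
\[
\cE_G\cong\cI\Big/\bigcap_v\ker\big(\Delta T(v)\big).
\]
Indeed, the derivatives at $\nu$ of $\Delta$ times the Eisenstein series span $\cE_G$ by \cite[\S1]{FS}. A form vanishes if its cuspidal constant terms do \cite[I.3]{MW}. These terms are given by the $\Delta T(v)$, and their exponents are distinct.

\item\label{III} For a standard parabolic subgroup $P$ with Levi subgroup $M$ and nilradical $\fn$, and normalized induction,
\[
\sH^k_G(\Ind_P^G\cE;V)\cong\bigoplus_j\sH_M^{k-j}\big(\cE\otimes\delta_P^{-1/2};H^j(\fn;V)\big).
\]
This is \cite[III.2--3]{BW} together with Poincar\'e duality for $\fn$. We apply it to modules $\cE$ with a generalized infinitesimal character. Then only the constituent of $H^\bullet(\fn;V)$ with the matching character contributes, and its degree is given by Kostant's theorem.
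\end{enumerate}

The \emph{Tate part} of $H^\bullet_c(Y_G;V_\lambda)$ is the summand for which $\pi$ is the trivial character of the diagonal torus and $\nu=\lambda+\rho_G$. It is the full generalized eigenspace in theorems~\ref{thm:GL} and \ref{thm:Sp}. For a cuspidal datum with these eigenvalues has regular integral Satake exponents. By unitarity it is then one-dimensional, so it lives on the torus.

The last input is the unramified part of Franke's topological model. Let $M$ be a product of general linear and symplectic groups, with simple roots indexed by $\Sigma$ and centre of dimension $z$. Let $\delta$ be a character of $\pi_0(M(\RR))$. For $I\subseteq\Sigma$, let $M_I$ be the standard Levi subgroup with simple roots indexed by $\Sigma\setminus I$. Let $\Omega_I^\delta$ be the space of differential forms on the symmetric space of its derived group on which $M_I(\RR)$ acts through $\delta$.

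\begin{thm}[Franke \cite{Fr08}]\label{thm:franke}
The generalized eigenspace in $H^\bullet_c(Y_M;\delta)$ for the Hecke eigenvalues of the trivial representation is the cohomology of
\[
\bigoplus_{I\subseteq\Sigma}\Omega^\delta_I\,[-|I|-z],
\]
whose differential is the alternating sum of the restriction maps.
\end{thm}

\subsection{Reduction to a Levi subgroup}
We return to the groups $M\subseteq G$ of \S\ref{sec:coherent}. Let $\delta$ be the product of the signs of the determinants of the twisted blocks.

\begin{lem}\label{lem:levi}
The Tate parts of $H^\bullet_c(Y_G;V_\lambda)$ and $H^\bullet_c(Y_M;\delta)$ are isomorphic.
\end{lem}
\begin{proof}
Each $T(v)$ is a product of rank one operators, one for each positive root $\gamma$ of $\cg$ inverted by $v$. At $\nu$ the argument of this operator is the positive integer $\langle\gamma,s\rangle$. The operator has a simple pole if this integer is $1$, and is holomorphic otherwise. So in \ref{II} we may take $\Delta=\prod_{j\in\Sigma}(\alpha_j-1)$, both for $G$ and for $M$.

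Write $v=v'v_M$, where $v_M$ lies in the Weyl group of $M$ and $v'$ has minimal length in its coset. Then $T(v)=T(v')T(v_M)$. The rank one factors of $T(v')$ belong to roots outside $\cm_\emptyset$, so they are holomorphic. Hence the kernel of $\Delta T(v)$ contains that of $\Delta T(v_M)$, and the intersection in \ref{II} may be taken over the Weyl group of $M$. By induction in stages and exactness of induction, $\cE_G\cong\Ind_P^G\cE_M$.

Since $\nu$ is dominant, the constituent which contributes in \ref{III} is $H^0(\fn;V_\lambda)$. It is the character $\lambda$ of $M$, whose restriction to $M(\ZZ)$ is $\delta$. Now apply \ref{I}.
\end{proof}

\section{Comparison}\label{sec:compare}

\subsection{Invariant forms}
On the symmetric space of $\mathrm{SL}_l(\RR)$, the forms invariant under $\GL_l(\RR)$ are the exterior algebra on
\[
\omega^{2m-1}=\tr\big((X^{-1}dX)^{2m-1}\big),\qquad m\text{ odd},\quad 3\leq m\leq l .
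\]
The same expression vanishes for $m>l$. The forms which transform by the sign of the determinant are zero for odd $l$. For even $l$ they are a free module of rank one over the invariant forms, generated by the Pfaffian form of degree $l$. Under block sums the $\omega^{2m-1}$ are additive and the Pfaffian is multiplicative.

On the Siegel space of genus $h$, the invariant forms have as a basis the square-free monomials in the Chern forms $c_1,\ldots,c_h$ of the Hodge bundle; see \cite{vdG}. On restriction to a Levi subgroup with symplectic factor of genus $h'$, the form $c_i$ becomes the Chern form of that factor, which is zero for $i>h'$.

\subsection{Proof of theorems~\ref{thm:GL} and \ref{thm:Sp}}
By lemma~\ref{lem:levi}, the left-hand side is the cohomology of the complex in theorem~\ref{thm:franke}. If some twisted block has odd size, then every subdivision of it has a piece of odd size. So all $\Omega_I^\delta$ vanish, in agreement with corollary~\ref{cor:spectral}.

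Suppose that all twisted blocks have even size. Then $\Omega^\delta_I=0$ if $I$ contains a forbidden element. For any other $I$, let $\mathrm{Pf}_I$ be the product of the Pfaffians of the pieces of the twisted blocks, which has degree $t$. Identify $\Lambda_I$ with the invariant forms on the general linear factors of $M_I$, by sending $\beta(F^{m-1})$ to $\omega^{2m-1}$ on each factor. By lemma~\ref{lem:kostant} this respects degrees and restriction maps. We obtain
\[
\Omega^\delta_I=\bigoplus_A\ \Lambda_I\cdot\mathrm{Pf}_I\cdot\prod_{i\in A}c_{n+1-i},
\]
where $A$ runs over the subsets of $\{n-h+1,\ldots,n\}$ whose elements exceed all elements of $I$.

Thus a pair $(I,A)$ occurs exactly when $I\subseteq Z_A$. The restriction maps preserve $A$, and the Chern monomial has degree $2\|A\|$. Franke's complex is therefore isomorphic to the right-hand side of \eqref{eq:answer}. \qed

\subsection{The canonical classes}
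\begin{cor}\label{cor:BPP}
Let $G=\GL_n$ with $n\geq3$ odd, and let $\lambda=0$. The obstruction space $H^2_{\mathrm f}(\QQ_p(1-n))=\QQ_p\,\sigma_n$ injects into $H^{2n-q}(\X_\varrho,\omega\otimes\cL)$. Under theorem~\ref{thm:GL}, its image is spanned by the class of the invariant form $\omega^{2n-1}$.
\end{cor}
\begin{proof}
Here $\kappa=0$ and $z=1$. The obstruction space is spanned by $\beta(F_\emptyset^{n-1})$, which has weight $-\tau$. This element of $\Lambda_\emptyset$ maps to zero in every other $\Lambda_I$, so it is a cocycle of degree $2n-1$ in $\cF(\Sigma)$. No non-zero element of $\Lambda_\emptyset$ is a coboundary.
\end{proof}

The form $\omega^{2n-1}$ is the one which defines the compactly-supported Borel class of \cite{Bro,BPP}. Its degree arises on the motivic side as $1+2(n-1)$, from one obstruction class and $n-1$ classes $e_j$.

\section{Central \texorpdfstring{$L$}{L}-values}\label{sec:central}

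We now prove theorem~\ref{thm:central}. Here $s=(\frac w2,1,0,1-\frac w2)$, and $H$ is the three-dimensional torus $\chi_1=\chi_4$ in $\check T$. Put $\gamma=\chi_2-\chi_1$, $\gamma'=\chi_1-\chi_3$ and $\alpha=\gamma+\gamma'$. The character $\cL$ of definition~\ref{def:L} restricts to $\alpha$ on $H$.

\subsection{The Galois side}
Let $r=\dim H^1_{\mathrm f}(V_f)$. The groups $H^1_{\mathrm f}(V_f(\pm1))$ vanish by \cite[Theorem~14.2]{Kato}, so the Selmer complex of $V_f(-1)$ is acyclic by duality. The group $H^1_{\mathrm f}(\mathrm{End}\,V_f)$ vanishes by \cite{NT}, and the Euler characteristic formula then gives $H^2_{\mathrm f}(\mathrm{End}\,V_f)=0$.

It follows that $\fl^1$ and $\fl^2$ come from the two copies of $V_f$ in $\ad\varrho$, of weights $\gamma$ and $\gamma'$. The space $\fl^3$ is spanned by one class $e$ of weight $\alpha$. The bracket $\fl^1\otimes\fl^2\to\fl^3$ is the perfect duality pairing. The weights leave no room for other brackets on $\fl^{\geq1}$, including higher ones. Thus $\cC$ has generators $a_i,a_i',\beta_i,\beta'_i$, for $1\leq i\leq r$, and $e$, with
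\[
d\beta_i=e\,a_i,\qquad d\beta'_i=e\,a'_i,
\]
where $a_i$ and $a'_i$ have weights $-\gamma$ and $-\gamma'$. By \eqref{eq:sections}, we need the part of $\cC$ of weight $(r-1)\alpha$, with degrees raised by $3-2r$.

The part of $\cC[e^{-1}]$ of this weight is a summand of a Koszul complex, and its cohomology is spanned by $e^{r-1}$. A monomial in it has the same degree $N$ in the variables $a_i,\beta_i$ as in the variables $a'_i,\beta'_i$. If it has $b$ factors of type $\beta$ or $\beta'$, then its exponent of $e$ is $N+r-1-b$. Since $b\leq2\min(N,r)$, this exponent is negative only for
\[
\Theta=e^{-1}\prod_i\beta_i\beta'_i .
\]
So in this weight $\cC[e^{-1}]/\cC$ is the line spanned by $\Theta$, in degree $2r-2$.

If $r=0$ then $e^{r-1}=\Theta$, and our complex is acyclic. If $r>0$ then $e^{r-1}$ maps to zero in the quotient. Our complex then has one class in each of the degrees $2r-2$ and $2r-1$. Adding $3-2r$ and $q=4$ gives the degrees $5$ and $6$. This proves (ii).

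\subsection{The automorphic side}
Let $\pi$ be the unitary cuspidal representation of $f$, and let $\ell$ be the order of vanishing of $L(\pi,\cdot)$ at $\frac12$. Up to a twist by a power of $|\det|$, which we suppress, the cuspidal support is the member at the origin of the family
\[
|\cdot|^{1/2+t_1}\times\pi|\det|^{t_0}\times|\cdot|^{-1/2+t_2}.
\]
Put $x=t_1-t_0$, $y=t_0-t_2$ and $\Delta=x+y$.

The operator which exchanges the first character with $\pi$ is $L(\pi,\frac12+x)/L(\pi,\frac32+x)$ times an archimedean operator. The latter is holomorphic and non-zero at $x=0$. It is invertible there, because the representation $|\cdot|^{1/2}\times\pi_\infty$ of $\GL_3(\RR)$ is irreducible \cite{Speh}. So the exchange has the form $x^\ell U$ with $U$ holomorphic and invertible. Likewise the exchange of $\pi$ with the second character is $y^\ell U'$. The exchange of the two characters is $\Delta^{-1}N$ with $N$ holomorphic.

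We use the same letter for an exchange wherever the third factor stands. The six operators $\Delta T(v)$ are then
\[
\Delta,\quad\Delta x^\ell U,\quad\Delta y^\ell U',\quad x^\ell NU,\quad y^\ell NU',\quad x^\ell y^\ell\,U'NU ,
\]
and $U'NU=UNU'$ by the cocycle relation. On $\ker\Delta$ we have $y=-x$, so their common kernel is $\ker\Delta\cap\ker(x^\ell NU)$. Transporting by $U$, we deduce from \ref{II} that $\cE_G$ is isomorphic to
\[
\cE^{(\ell)}=\cI'\big/\big(\ker\Delta\cap\ker x^\ell N\big),
\]
where $\cI'$ is the space of distributions for the ordering with $\pi$ first.

Let $\cE_2$ be the Tate part of the automorphic forms on $\GL_2$ for trivial coefficients, and let $\cI_2$ be the corresponding space of distributions. Since the residue of the Eisenstein series is a constant, there is an exact sequence
\begin{equation}\label{eq:GL2}
0\To\CC[\log|\det|]\To\cE_2\overset{\Delta}{\To}\cI_2\To0 .
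\end{equation}
With trivial coefficients, $\sH^\bullet_{\GL_2}$ of the first term is a line in degree $1$. That of the last term is a line in degree $2$, by \ref{III}. That of the middle term is $H^\bullet_c(\SPD_2/\GL_2(\ZZ))=0$.

Tensor \eqref{eq:GL2} on the left with $\pi_\infty\otimes\CC[\log|\det|]$ and induce from the parabolic subgroup of type $(2,2)$. This gives
\[
0\To\cJ\To\cE^{(0)}\To\cI'\To0 .
\]
The constituent of $H^\bullet(\fn;V_\lambda)$ which contributes in \ref{III} belongs to the rearrangement $(\frac w2,1-\frac w2,1,0)$ of $s$. It lies in degree $2$ and is trivial on the second factor. By the Eichler--Shimura isomorphism, the first factor contributes a line in degree $2$. Hence $\sH^\bullet_G(\cJ;V_\lambda)$ is a line in degree $5$, $\sH^\bullet_G(\cI';V_\lambda)$ is a line in degree $6$, and $\sH^\bullet_G(\cE^{(0)};V_\lambda)=0$. This proves (i) when $\ell=0$.

In general, $\cE^{(\ell)}$ is the quotient of $\cE^{(0)}$ by the kernel of $x^\ell$ on $\cJ$. The endomorphism $x$ of $\cJ$ is a derivative in the logarithmic variables, so it is surjective and locally nilpotent. Therefore $\cE^{(\ell)}$ is the pushout of the extension $\cE^{(0)}$ along $x^\ell\colon\cJ\to\cJ$. A locally nilpotent endomorphism acts as zero on a one-dimensional cohomology group. For $\ell>0$ the connecting homomorphism of the pushout therefore vanishes, and both lines survive. This completes the proof of theorem~\ref{thm:central}. \qed

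\begin{thebibliography}{AGKRRV}

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015).

\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Bro]{Bro} F.~Brown, \emph{Bordifications of the moduli spaces of tropical curves and abelian varieties, and unstable cohomology of $\GL_g(\ZZ)$ and $\mathrm{SL}_g(\ZZ)$}, arXiv:2309.12753.

\bibitem[BCGP]{BCGP} F.~Brown, M.~Chan, S.~Galatius and S.~Payne, \emph{Hopf algebras in the cohomology of $\mathcal{A}_g$, $\GL_n(\ZZ)$, and $\mathrm{SL}_n(\ZZ)$}, arXiv:2405.11528.

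\bibitem[BPP]{BPP} F.~Brown, E.~Panzer and J.-L.~Portner, \emph{The motivic Lie algebra embeds into the cohomology of the general linear group}, arXiv:2607.29671.

\bibitem[EGS]{EGS} P.~Elbaz-Vincent, H.~Gangl and C.~Soul\'e, \emph{Perfect forms, K-theory and the cohomology of modular groups}, Adv. Math. 245 (2013).

\bibitem[EGH]{EGH} M.~Emerton, T.~Gee and E.~Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.

\bibitem[FPR]{FPR} J.-M.~Fontaine and B.~Perrin-Riou, \emph{Autour des conjectures de Bloch et Kato}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem[Fr98]{Fr98} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem[Fr08]{Fr08} J.~Franke, \emph{A topological model for some summand of the Eisenstein cohomology of congruence subgroups}, in: Eisenstein series and applications, Progr. Math. 258 (2008).

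\bibitem[FS]{FS} J.~Franke and J.~Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998).

\bibitem[GV]{GV} S.~Galatius and A.~Venkatesh, \emph{Derived Galois deformation rings}, Adv. Math. 327 (2018).

\bibitem[vdG]{vdG} G.~van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in: Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem[Hai]{Hain} R.~Hain, \emph{The rational cohomology ring of the moduli space of abelian 3-folds}, Math. Res. Lett. 9 (2002).

\bibitem[Har]{Harder} G.~Harder, \emph{Eisensteinkohomologie und die Konstruktion gemischter Motive}, Lecture Notes in Math. 1562 (1993).

\bibitem[JNW]{JNW} C.~Johansson, J.~Newton and C.~Wang-Erickson, \emph{Moduli stacks of Galois representations and the $p$-adic local Langlands correspondence for $\GL_2(\QQ_p)$}, arXiv:2403.19565.

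\bibitem[Kat]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem[Kos]{Ko} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[NT]{NT} J.~Newton and J.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).

\bibitem[SU]{SU} C.~Skinner and E.~Urban, \emph{Sur les d\'eformations $p$-adiques de certaines repr\'esentations automorphes}, J. Inst. Math. Jussieu 5 (2006).

\bibitem[Sou]{Soule} C.~Soul\'e, \emph{On higher $p$-adic regulators}, in: Algebraic K-theory, Evanston 1980, Lecture Notes in Math. 854 (1981).

\bibitem[Spe]{Speh} B.~Speh, \emph{The unitary dual of $\GL(3,\RR)$ and $\GL(4,\RR)$}, Math. Ann. 258 (1981).

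\bibitem[Ven]{Ve} A.~Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic groups}, Forum Math. Pi 7 (2019).

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\end{thebibliography}

\appendix

\section{Explicit cohomology in small rank}

The table lists the degrees, with multiplicity, in which the complex \eqref{eq:answer} has cohomology. They can be compared with the Voronoi computations of \cite{EGS} and with Hain's calculation for $\mathcal{A}_3$ \cite{Hain}.

\begin{center}\small
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\toprule
\multicolumn{2}{l}{$\GL_n$, trivial} & \multicolumn{2}{l}{$\GL_n$, determinant} & \multicolumn{2}{l}{$\mathcal{A}_g$, trivial}\\
\midrule
$n=1$ & $1$ & $n=2$ & $3$ & $g=1$ & $2$\\
$n=2$ & none & $n=4$ & $10$ & $g=2$ & $4,6$\\
$n=3$ & $6$ & $n=6$ & $13,16,21$ & $g=3$ & $6,6,8,10,12$\\
$n=4$ & $7$ & & & & \\
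$n=5$ & $10,15$ & & & & \\
\bottomrule
\end{tabular}
\end{center}

The generator $\sigma_3$ appears twice in the first column. For $n=3$ there are no extensions, and the class in degree $6$ is the obstruction class of corollary~\ref{cor:BPP}. For $n=4$ the class in degree $7$ is the coordinate $a$ on $\mathrm{Ext}^1(\QQ(0),\QQ(3))$, the extension group whose period is $\zeta(3)$.

\end{document}
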